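\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ddc}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\euc}{\mathrm{euc}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\KE}{\mathrm{KE}}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[Geometric H\"older estimates via the mean value inequality]
{Geometric H\"older estimates on normal K\"ahler spaces via the mean value inequality}
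\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guo, Song and Sturm proved that on a compact normal K\"ahler space, a
K\"ahler metric with $C^\alpha$ potentials has a distance function which is
H\"older continuous with respect to the background distance. We give a short
proof of their theorem from the mean value inequality for minimal
submanifolds and a count of disjoint balls. It uses no finite projections,
monodromy, resolution of singularities or \L{}ojasiewicz inequality. It also
improves their exponent $\alpha/(2D)$, where $D$ is a projection degree, to
the optimal exponent $\alpha/2$.
\end{abstract}
\maketitle

\section{Introduction}

Let $(X,\theta)$ be a compact K\"ahler manifold of dimension $n$. The complex
Monge--Amp\`ere equation
$$
(\theta+\ddc\varphi)^n=F\theta^n,\qquad \int_XF\theta^n=\int_X\theta^n,
$$
was solved by Yau \cite{Yau} for smooth $F>0$, and Ko\l{}odziej \cite{Kol}
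showed that the solution is H\"older continuous whenever $0\le F\in L^p$ with
$p>1$. H\"older estimates are now also known on certain singular varieties,
including smoothable K\"ahler--Einstein varieties \cite{GKSS} and canonical
models \cite{LTZ}. This note concerns the passage from such an estimate for
$\varphi$ to an estimate for the distance function of
$\omega=\theta+\ddc\varphi$.

\medskip
From now on $X$ is a compact connected normal K\"ahler space of dimension
$n\ge1$, and we follow the conventions of \cite{GSS}. Smooth K\"ahler metrics
and plurisubharmonic (psh) functions on $X$ are locally restrictions of
ambient ones under holomorphic embeddings in $\CC^N$. We write
$\varphi\in\PSH(X,\theta)$ if $h+\varphi$ is psh for the local potentials $h$
of $\theta$. The norm of $C^\alpha(X)$, $0<\alpha\le1$, is computed with the
Euclidean distances of finitely many local embeddings, whose choice affects
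it only up to equivalence. If $\omega$ is a K\"ahler metric on $X^{\reg}$,
then $d_\omega$ is the infimum of the lengths of piecewise smooth curves in
$X^{\reg}$.

\medskip
For smooth $X$, Y.~Li \cite[Theorem 4.1]{Li} proved that a $C^\alpha$ bound
on $\varphi$ gives $d_\omega\le Cd_\theta^{\alpha/2}$. More general moduli of
continuity are treated in \cite{GPTW,GGZ}. Li's argument rests on the
scale-invariant Poincar\'e inequality for $\theta$, which may fail when $X$
is singular (see \cite[Section 1]{GSS}). Lee, Tosatti and Zhang
\cite[Section 3.2]{LTZ} carried it out on canonical models, with a constant
that depends on the distance to the singular set. An estimate up to the
singular set of an arbitrary $X$ was obtained by Guo, Song and Sturm
\cite{GSS}. One of its consequences is the following.

\begin{theorem}[{\cite[Theorem 1]{GSS}}]\label{thm:KE}
Let $(X,\omega_{\KE})$ be a smoothable projective K\"ahler--Einstein variety
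with klt singularities, in the sense of \cite[Definitions 1 and 2]{GKSS}. For
every smooth K\"ahler metric $\omega_0$ on $X$ there are $C,\gamma>0$ with
$$
C^{-1}d_{\omega_0}\le d_{\omega_{\KE}}\le C\,d_{\omega_0}^{\,\gamma}.
$$
\end{theorem}

Their main theorem reads as follows.

\begin{theorem}[{\cite[Theorem 4 and Proposition 1]{GSS}}]\label{thm:GSS}
Let $\varphi\in\PSH(X,\theta)\cap C^\alpha(X)$, and suppose that
$\omega=\theta+\ddc\varphi$ is a smooth K\"ahler metric on $X^{\reg}$. Let
$D$ be the largest degree in a fixed finite system of local finite
projections of $X$ to $\CC^n$. Then
$d_\omega\le Cd_\theta^{\alpha/(2D)}$ on $X^{\reg}$, with $C$ controlled by
the background data, $\alpha$ and $\|\varphi\|_{C^\alpha(X)}$.
\end{theorem}

The proof in \cite{GSS} pushes $\omega$ forward to $\CC^n$, bounds the new
potential by an estimate for roots of polynomials, finds short curves in the
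base by averaging, and assembles their lifts by a monodromy argument. A
theorem of \L{}ojasiewicz is used to pass from the local to the global
statement. For a particular metric on cycle spaces, a route through a
resolution and a semialgebraic comparison appears in \cite{Yang}.

\medskip
We work directly on $X$. The regular part of an analytic set is a minimal
submanifold of $\CC^N$, so it satisfies a mean value inequality with
universal constants, whatever the singularities are. This inequality is
one-sided, and by itself it does not control oscillation. However, when
applied to a truncated distance function, it shows that an $\omega$-ball of
radius $Cr^{\alpha/2}$ has \emph{Euclidean} volume at least $cr^{2n}$. Only a
bounded number of such balls fit disjointly in a Euclidean ball of radius
$4r$. This gives the following local estimate, in which $B(a,r)$ is the open
Euclidean ball in $\CC^N$ and $C_n$ depends only on $n$.

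\begin{theorem}\label{thm:local}
Let $A$ be an analytic subset of $B(a,4r)$ of pure dimension $n$, with
Euclidean volume at most $\Lambda r^{2n}$. Let $u$ be a psh function on $A$
with
$$
|u(x)-u(y)|\le K|x-y|^\alpha,\qquad x,y\in A,
$$
such that $\omega=\ddc u$ is a smooth K\"ahler metric on $A^{\reg}$. If $x$
and $y$ lie in the same connected component of $A^{\reg}\cap B(a,r)$, then
$$
d_\omega(x,y)\le C_n\,\alpha^{-1}\Lambda^2K^{1/2}\,r^{\alpha/2},
$$
where $d_\omega$ is the length distance of $(A^{\reg},\omega)$.
\end{theorem}

Covering $X$ by finitely many charts, we deduce the global estimate.

\begin{theorem}\label{thm:main}
Let $(X,\theta)$ be a compact connected normal K\"ahler space and let
$0<\alpha\le1$. There is $C=C(X,\theta,\alpha)$ with the following property.
If $\varphi\in\PSH(X,\theta)\cap C^\alpha(X)$ and
$\omega=\theta+\ddc\varphi$ is a smooth K\"ahler metric on $X^{\reg}$, then
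\begin{equation}\label{eq:main}
d_\omega(x,y)\le C\bigl(1+\|\varphi\|_{C^\alpha(X)}\bigr)^{1/2}
\min\{1,d_\theta(x,y)\}^{\alpha/2},\qquad x,y\in X^{\reg}.
\end{equation}
\end{theorem}

Since $\min\{1,t\}^{\alpha/2}\le t^{\alpha/(2D)}$ for all $t\ge0$ and
$D\ge1$, Theorem~\ref{thm:main} contains Theorem~\ref{thm:GSS}. We also
recover the description of the metric completion in
\cite[Corollary 1.1 and Proposition 1]{GSS}.

\begin{corollary}\label{cor:completion}
In the setting of Theorem~\ref{thm:main}, the identity of $X^{\reg}$ extends
to a continuous surjection from $X$ to the completion $\widehat X$ of
$(X^{\reg},d_\omega)$. In particular $\widehat X$ is compact. If
$\omega\ge c\theta$ with $c>0$, this map is a homeomorphism, and
$$
\sqrt c\,d_\theta\le d_\omega\le
C\bigl(1+\|\varphi\|_{C^\alpha(X)}\bigr)^{1/2}d_\theta^{\alpha/2}
\qquad\text{on }X\times X.
$$
\end{corollary}

The ingredients of the proof are known, and only their combination is claimed
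here. The gradient bound \eqref{eq:grad} and the integration by parts in
Lemma~\ref{lem:trace} form the first half of Li's argument; ambient cutoff
functions are used for this step in \cite{LTZ}. Lemma~\ref{lem:mean} is the
weighted monotonicity inequality of minimal surface theory; see Michael and
Simon \cite{MS} and \cite[\S\S17--18]{Simon}. Bounding a diameter by counting
disjoint balls is a standard device, used for instance in \cite{Top} for
submanifolds and in \cite{GPSS} for K\"ahler metrics. Oscillation estimates
based on connectedness, in the absence of the usual Poincar\'e inequality,
were developed for varifolds by Menne \cite[Section 13]{Menne} and by Menne
and Scharrer \cite{MSch}. We prove all the lemmas we need. Beyond basic
properties of complex spaces, the only result quoted in the proofs of
Theorems~\ref{thm:local} and~\ref{thm:main} and
Corollary~\ref{cor:completion} is Lelong's theorem on the volume of analytic
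sets.

\medskip
Section~\ref{sec:mean} contains the mean value inequality, and
Section~\ref{sec:local} the proof of Theorem~\ref{thm:local}. In
Section~\ref{sec:global} we deduce Theorem~\ref{thm:main} and
Corollary~\ref{cor:completion} and show that $\alpha/2$ is optimal.
Section~\ref{sec:app} derives Theorem~\ref{thm:KE} and a uniform estimate for
projective varieties.

\section{The mean value inequality on analytic sets}\label{sec:mean}

Let $A$ be an analytic subset of pure dimension $n$ of an open set
$\Omega\subset\CC^N$. Put $M=A^{\reg}$ and $m=2n$, and let $\sigma$ be the
volume of the unit ball of $\RR^m$. The gradient $\nabla$, the divergence,
the Laplacian $\Delta$ and the volume measure $\mu$ are those of the metric
induced on $M$ by $\omega_{\euc}=\frac12\ddc|z|^2$. We regard $\mu$ as a
measure on $\Omega$ carried by $M$. Since the induced metric is K\"ahler,
$$
\Delta\chi=2\tr_{\omega_{\euc}|_M}\bigl(\ddc\chi|_M\bigr).
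$$
So if $\chi$ is smooth on $\Omega$, then $\Delta\chi$ is bounded on compact
subsets of $\Omega$, and $\Delta\chi\ge0$ if $\chi$ is psh. For
$\rho(z)=|z-x|$ we have
\begin{equation}\label{eq:rho}
\Delta(\rho^2/2)=m,\qquad |\nabla\rho|\le1.
\end{equation}
Lelong's theorem (\cite{Lel}; see \cite[Chapter III, \S2 and \S5]{Dem})
states that $\mu$ is finite on compact subsets of $\Omega$ and that
\begin{equation}\label{eq:lelong}
s\longmapsto s^{-m}\mu(B(x,s))\quad
\text{is nondecreasing as long as }B(x,s)\subset\Omega.
\end{equation}

We first check that the singular set does not contribute to the divergence
theorem.

\begin{lemma}\label{lem:div}
Let $Y$ be a bounded, locally Lipschitz vector field on $M$ which vanishes
outside a compact subset $Q$ of $A$. If $\dv Y\in L^1(\mu)$, then
$\int\dv Y\,d\mu=0$.
\end{lemma}

\begin{proof}
The compact set $S=Q\cap A^{\sing}$ has Hausdorff dimension at most $m-2$.
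Given a small $\varepsilon>0$, cover it by finitely many balls $B(p_i,s_i)$
with $p_i\in S$ and $\sum s_i^{m-1}<\varepsilon$, and set
$$
\eta(z)=\min\Bigl\{1,\ \min_i\bigl(|z-p_i|/s_i-1\bigr)_+\Bigr\}.
$$
The field $\eta Y$ has compact support in the manifold $M$, so
$$
\Bigl|\int\eta\dv Y\,d\mu\Bigr|
=\Bigl|\int\langle\nabla\eta,Y\rangle\,d\mu\Bigr|
\le\sup|Y|\sum_i\frac{\mu(B(p_i,2s_i))}{s_i}\le C\varepsilon,
$$
where $C$ is independent of $\varepsilon$ by \eqref{eq:lelong}. As
$\varepsilon\to0$ we have $\eta\to1$ pointwise on $M$, and dominated
convergence finishes the proof.
\end{proof}

\begin{lemma}\label{lem:mean}
Let $x\in M$ and $\overline{B(x,r)}\subset\Omega$. Let $f\ge0$ be bounded and
locally Lipschitz on $M$, with $|\nabla f|$ integrable over $B(x,r)$. Then
\begin{equation}\label{eq:mean}
\sigma f(x)\le\frac1{r^m}\int_{B(x,r)}f\,d\mu
+\int_0^r\Bigl(\int_{B(x,s)}|\nabla f|\,d\mu\Bigr)\frac{ds}{s^m}.
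\end{equation}
\end{lemma}

\begin{proof}
For $0<\delta<r$ consider the vector field
$$
Z=\bigl(\max\{\rho,\delta\}^{-m}-r^{-m}\bigr)_+\,\nabla(\rho^2/2),
$$
which vanishes where $\rho\ge r$. By \eqref{eq:rho},
$$
\dv Z=
\begin{cases}
m\delta^{-m}-mr^{-m}&\text{where }\rho<\delta,\\
m\rho^{-m}(1-|\nabla\rho|^2)-mr^{-m}\ \ge\ -mr^{-m}
&\text{where }\delta<\rho<r.
\end{cases}
$$
The level sets of $\rho$ are $\mu$-null, because $\Delta\rho^2\ne0$. Hence
Lemma~\ref{lem:div}, applied to $Y=fZ$, gives
$$
\frac m{\delta^m}\int_{B(x,\delta)}f\,d\mu-\frac m{r^m}\int_{B(x,r)}f\,d\mu
\le\int f\dv Z\,d\mu\le\int|\nabla f|\,|Z|\,d\mu.
$$
Where $0<\rho<r$ we have
$|Z|\le\rho(\rho^{-m}-r^{-m})\le m\int_\rho^rs^{-m}ds$. By Fubini's theorem,
the right side is therefore at most $m$ times the last term of
\eqref{eq:mean}. Since $x$ is a regular point,
$\delta^{-m}\int_{B(x,\delta)}f\,d\mu\to\sigma f(x)$ as $\delta\to0$.
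\end{proof}

\section{Proof of Theorem 3}\label{sec:local}

We keep the notation of Section~\ref{sec:mean}, with $\Omega=B(a,4r)$, and
assume the hypotheses of Theorem~\ref{thm:local}. The constant $C_n$ may
change from line to line. The function $u$ is smooth on $M$ by elliptic
regularity, and $\Delta u>0$. By \eqref{eq:lelong},
\begin{equation}\label{eq:vol}
\mu(B(x,s))\le\Lambda s^m\qquad\text{for }x\in B(a,r),\quad 0<s\le3r.
\end{equation}

\begin{lemma}\label{lem:trace}
For $x\in M\cap B(a,r)$ and $0<s\le r$,
$$
\int_{B(x,s)}\Delta u\,d\mu\le C_n\Lambda K s^{m-2+\alpha}.
$$
\end{lemma}

\begin{proof}
Subtracting a constant, we may assume $u(x)=0$. We claim that
\begin{equation}\label{eq:ibp}
\int\chi\,\Delta u\,d\mu\le\int u\,\Delta\chi\,d\mu
\qquad\text{for }0\le\chi\in C_c^\infty(\Omega).
\end{equation}
By a partition of unity we may assume that $u$ extends to an ambient psh
function near the support of $\chi$. Its mollifications $u_j$ are smooth and
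psh, and they decrease to $u$ on $A$. Let $\zeta\in C_c^\infty(M)$ with
$0\le\zeta\le\chi$. Since $\Delta u_j\ge0$,
$$
\int u_j\,\Delta\zeta\,d\mu=\int\zeta\,\Delta u_j\,d\mu
\le\int\chi\,\Delta u_j\,d\mu=\int u_j\,\Delta\chi\,d\mu,
$$
where the last equality is Lemma~\ref{lem:div} for
$Y=\chi\nabla u_j-u_j\nabla\chi$. Letting $j\to\infty$ gives
$\int\zeta\,\Delta u\,d\mu=\int u\,\Delta\zeta\,d\mu
\le\int u\,\Delta\chi\,d\mu$, and letting $\zeta$ increase to $\chi$ gives
\eqref{eq:ibp}.

Now take $\chi=\chi_0(|z-x|^2/s^2)$, where $\chi_0\ge0$ is a fixed smooth
function equal to $1$ on $[0,1]$ and to $0$ on $[3,\infty)$. Then $\chi$ is
supported in $B(x,2s)$, where $|u|\le K(2s)^\alpha$, and
$|\Delta\chi|\le C_ns^{-2}$ by \eqref{eq:rho}. The lemma follows from
\eqref{eq:ibp} and \eqref{eq:vol}.
\end{proof}

The next lemma is the main point. Write
$B_\omega(x,R)=\{y\in M:d_\omega(x,y)<R\}$, with $d_\omega=\infty$ between
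different components of $M$.

\begin{lemma}\label{lem:ball}
There is a radius $R=C_n\alpha^{-1}\Lambda K^{1/2}r^{\alpha/2}$ such that
$$
\mu(B_\omega(x,R))\ge\frac\sigma2\,r^m\qquad
\text{for every }x\in M\cap B(a,r).
$$
\end{lemma}

\begin{proof}
For $R>0$ let $f=(R-d_\omega(x,\cdot))_+$. This function is $1$-Lipschitz for
$\omega$. The eigenvalues of $\omega$ with respect to $\omega_{\euc}$ are
positive, so each is bounded by their sum. Thus
$\omega\le(\Delta u)\,\omega_{\euc}$ on $M$, and
\begin{equation}\label{eq:grad}
|\nabla f|^2\le\Delta u\qquad\text{almost everywhere on }M.
\end{equation}
By the Cauchy--Schwarz inequality, \eqref{eq:vol} and Lemma~\ref{lem:trace},
$$
\int_{B(x,s)}|\nabla f|\,d\mu\le C_n\Lambda K^{1/2}s^{m-1+\alpha/2},
\qquad 0<s\le r.
$$
So the last term of \eqref{eq:mean} is at most
$L:=C_n\alpha^{-1}\Lambda K^{1/2}r^{\alpha/2}$, whatever the value of $R$.
Since $f\le f(x)=R$ and $f$ vanishes outside $B_\omega(x,R)$,
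Lemma~\ref{lem:mean} gives
$$
\sigma R\le R\,r^{-m}\mu(B_\omega(x,R))+L.
$$
Take $R=2L/\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $E$ be the component of $M\cap B(a,r)$ containing $x$ and $y$. Let $R$ be
as in Lemma~\ref{lem:ball}, and let $k$ be the integer part of
$d_\omega(x,y)/(2R)$. The function $d_\omega(x,\cdot)$ is finite and
continuous on the connected set $E$, so there are points
$x_0,\dots,x_k\in E$ with $d_\omega(x,x_j)=2jR$. The balls $B_\omega(x_j,R)$
are disjoint by the triangle inequality. Therefore
$$
(k+1)\,\frac\sigma2\,r^m\le\mu(M)\le\Lambda r^m,
$$
and $d_\omega(x,y)\le2(k+1)R\le4\Lambda R/\sigma$.
\end{proof}

\section{H\"older continuity of the distance function}\label{sec:global}

We fix charts depending only on $(X,\theta)$. After shrinking and dilating
local embeddings, we obtain finitely many open sets of $X$, each identified
with an analytic subset of a ball $B(0,6)\subset\CC^{N_i}$, such that
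$\theta=\ddc h_i$ with $h_i$ smooth and strictly psh on that ball. Let $U_i$
and $V_i$ be the parts lying in $B(0,5)$ and $B(0,1)$. By compactness we may
arrange that the $V_i$ cover $X$. Choose $b\in(0,1]$ with
$\theta\ge b^2\omega_{\euc}$ on every $U_i$.

Normality is used through the following fact: if $W\subset X$ is open and
connected, then $W^{\reg}$ is connected. Indeed, a locally constant function
$W^{\reg}\to\{0,1\}$ is bounded and holomorphic, so it extends continuously
to $W$ and must be constant. In particular $X^{\reg}$ is connected.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a\in V_i$ and $0<r\le1$. By \eqref{eq:lelong}, the set
$A=U_i\cap B(a,4r)$ has Euclidean volume at most $\mu(U_i)\,r^{2n}$. The
function $u=h_i+\varphi$ has H\"older constant at most
$C(1+\|\varphi\|_{C^\alpha(X)})$ on $U_i$. Curves in $A^{\reg}$ are curves in
$X^{\reg}$, so Theorem~\ref{thm:local} gives
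\begin{equation}\label{eq:conn}
\diam_\omega E\le C_1r^{\alpha/2}\qquad
\text{for every connected set }E\subset U_i^{\reg}\cap B(a,r).
\end{equation}
Here the diameter is taken in $(X^{\reg},d_\omega)$, and
$C_1=C(X,\theta,\alpha)(1+\|\varphi\|_{C^\alpha(X)})^{1/2}$.

Let $x,y\in X^{\reg}$ with $x\in V_i$ and $d_\theta(x,y)<b$. If
$d_\theta(x,y)/b<r\le1$, there is a curve in $X^{\reg}$ from $x$ to $y$ of
$\theta$-length less than $br$. It cannot leave $U_i\cap B(x,r)$. We apply
\eqref{eq:conn} to its image and let $r$ decrease to $d_\theta(x,y)/b$, which
gives
$$
d_\omega(x,y)\le C_1\bigl(d_\theta(x,y)/b\bigr)^{\alpha/2}.
$$

For the remaining pairs it suffices to bound the diameter of $X^{\reg}$. For
$a\in V_i$, let $W_{a,r}$ be the component of $U_i\cap B(a,r)$ containing
$a$. It is open, since $X$ is locally connected. Its regular part is
connected, so \eqref{eq:conn} gives
\begin{equation}\label{eq:nbhd}
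\diam_\omega W_{a,r}^{\reg}\le C_1r^{\alpha/2},\qquad 0<r\le1.
\end{equation}
A finite number $p$ of the sets $W_{a,1}$ cover $X$, with $p$ independent of
$\varphi$. Their regular parts form an open cover of the connected space
$X^{\reg}$. Any two regular points are therefore linked by a chain of at most
$p$ of these parts, each meeting the next. Hence
$\diam_\omega X^{\reg}\le pC_1$, and \eqref{eq:main} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:completion}]
By \eqref{eq:nbhd}, the inclusion $X^{\reg}\to\widehat X$ has a limit at
every point of $X$, so it extends to a continuous map $X\to\widehat X$. The
image is compact and dense, hence equal to $\widehat X$.

Suppose $\omega\ge c\theta$, so that $d_\omega\ge\sqrt c\,d_\theta$. Given
distinct points $a\in V_i$ and $a'\in X$, choose $r\le1$ such that $a'$ lies
outside the compact set $U_i\cap\overline{B(a,2r)}$. Any curve in $X^{\reg}$
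from $U_i\cap B(a,r)$ to the complement of that set has $\theta$-length at
least $br$. So the images of $a$ and $a'$ are at distance at least
$\sqrt c\,br$. The map is thus a continuous bijection from a compact space to
a metric space, hence a homeomorphism. The case $\varphi=0$ identifies $X$
with the $d_\theta$-completion as well, and both inequalities pass to $X$ by
continuity.
\end{proof}

\noindent\textit{Remark:} The curves given by Theorem~\ref{thm:local} stay in
$B(a,4r)$, and this also yields \cite[Theorem 3]{GSS}. Let $X$ be smooth and
take coordinate balls as charts. Cut a minimizing $\theta$-geodesic $\gamma$
of length $\ell$ into $k\ge2b^{-1}\diam_\theta X$ equal arcs, and apply
Theorem~\ref{thm:local} to the ends of each arc with $r=2\ell/(bk)$. Joining
the resulting curves gives a curve $\eta$ with the same ends as $\gamma$,
with $d_\theta(\gamma(t),\eta(t))\le C\ell/k$ for all $t$, and of
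$\omega$-length at most $CC_1k^{1-\alpha/2}\ell^{\alpha/2}$.

\subsection{Optimality of the exponent}

Let $X\subset\PP^3$ be the closure of the normal cone
$\{z_1z_2=z_3^2\}\subset\CC^3$, and let $\theta=\omega_{\FS}|_X$. Put
$\varphi=\varepsilon\chi|z|^\alpha$, where $\chi\in C_c^\infty(\CC^3)$ equals
$1$ near the origin. The function $|z|^\alpha$ is psh and $C^\alpha$, so for
small $\varepsilon>0$ the hypotheses of Theorem~\ref{thm:main} hold, with
$\omega\ge\theta/2$. Near the origin,
$$
\omega\ge\varepsilon\,\ddc|z|^\alpha
\ge\varepsilon(\alpha/2)^2|z|^{\alpha-2}\,\ddc|z|^2.
$$
Let $x\in X^{\reg}$ be close to the origin. Every curve from $x$ to $2x$
crosses the shell $|x|\le|z|\le2|x|$, so
$d_\omega(x,2x)\ge c|x|^{\alpha/2}$. The segment from $x$ to $2x$ lies in
$X^{\reg}$, so $d_\theta(x,2x)\le C|x|$. Hence \eqref{eq:main} fails for
every exponent larger than $\alpha/2$.

\section{Applications}\label{sec:app}

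Both applications below are taken from \cite{GSS}. They use the same analytic
estimates as there, and only the geometric step is replaced.

\subsection{Smoothable K\"ahler--Einstein varieties}

Let $(X,\omega_{\KE})$ be as in Theorem~\ref{thm:KE}, and write
$\omega_{\KE}=\theta+\ddc\varphi$ with $\theta$ a smooth K\"ahler metric in
its class. The metric $\omega_{\KE}$ is smooth on $X^{\reg}$. By
\cite[Theorem 2]{GKSS}, $\varphi\in C^\alpha(X)$ for some $\alpha\in(0,1]$.
By \cite{CCHSTT}, $\omega_{\KE}\ge c\theta$ for some $c>0$.

\begin{proof}[Proof of Theorem~\ref{thm:KE}]
The metrics $\theta$ and $\omega_0$ are uniformly equivalent, so
Corollary~\ref{cor:completion} gives the result with $\gamma=\alpha/2$.
\end{proof}

\subsection{Uniform estimates for projective varieties}

The analytic set enters the constant of Theorem~\ref{thm:local} only through
its volume. Uniformity in families is therefore automatic.

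\begin{corollary}\label{cor:degree}
In Theorem~\ref{thm:main}, suppose that $X\subset\PP^N$,
$\theta=\omega_{\FS}|_X$ and
$|\varphi(x)-\varphi(y)|\le Kd_{\PP^N}(x,y)^\alpha$ on $X$. There is an
absolute constant $b>0$ such that, for $x,y\in X^{\reg}$ with
$d_\theta(x,y)<b$,
$$
d_\omega(x,y)\le
C_n\alpha^{-1}(\deg X)^2(1+K)^{1/2}d_\theta(x,y)^{\alpha/2}.
$$
\end{corollary}

\begin{proof}
After a unitary transformation, $x$ is the origin of an affine chart in which
$\omega_{\FS}=\ddc\log(1+|z|^2)$. This potential is $1$-Lipschitz, and
$b^2\omega_{\euc}\le\omega_{\FS}\le2\omega_{\euc}$ on $B(0,4)$ for an
absolute constant $b$. Hence $X\cap B(0,4)$ has Euclidean volume at most
$\Lambda=C_n\deg X$. By \eqref{eq:lelong}, Theorem~\ref{thm:local} applies to
$X\cap B(0,4r)$ with this $\Lambda$ for every $r\le1$. As before, $x$ and $y$
are joined by a curve in $X^{\reg}\cap B(0,r)$ whenever $r>d_\theta(x,y)/b$,
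and the estimate follows.
\end{proof}

For example, let $(X,\omega,L)$ be a polarized compact K\"ahler manifold of
dimension $n$ with $\Ric(\omega)\ge-\omega$ and $\diam_\omega X\le D_0$. By
\cite[Theorem 1]{GKSS} there are $k,K,\alpha$, depending only on $n$ and
$D_0$, such that an $L^2$-orthonormal basis of $H^0(X,L^k)$ embeds $X$ in
some $\PP^N$ and $k\omega=\theta+\ddc\varphi$, with $\theta$ and $\varphi$ as
in Corollary~\ref{cor:degree}. The degree of the image is bounded by Bishop's
volume comparison. We use Corollary~\ref{cor:degree} when $d_\theta<b$ and
the bound $d_\omega\le D_0$ otherwise, and obtain
$$
d_\omega\le C(n,D_0)\,d_\theta^{\alpha/2}\qquad\text{on }X\times X.
$$
This is the upper estimate of \cite[Theorem 6]{GSS}, now with exponent
$\alpha/2$ and without the compactness argument on Chow varieties.

\end{document}
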